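\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Cascini's theorem on Schwarzenberger bundles]
{A short proof of Cascini's theorem on the moduli space of
Schwarzenberger bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cascini proved that, for odd $m\ge n$, the Kronecker moduli space of
$(m+2)\times 2$ matrices of linear forms on $\PP^n$ is a smooth connected
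component of the Maruyama scheme of sheaves of rank $m$. We give a short
proof. The main point, that a stable matrix has a $\mu$-stable cokernel, is
reduced to linear algebra by the observation that a destabilizing quotient
of the cokernel, twisted by $-1$, is globally generated of degree at most
one.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix positive integers $n,m$ and complex vector spaces $I$ and $W$ of
dimensions $2$ and $m+2$. Write $\OO=\OO_{\PP^n}$ and $V=\HH^0(\OO(1))$.
A linear map $A:W\to I\otimes V$ is a matrix of linear forms with two
columns, and it gives an exact sequence
\[
I^*\otimes\OO\stackrel{f_A}{\longrightarrow}W^*\otimes\OO(1)
\longrightarrow\cF_A\longrightarrow 0 .
\]
When $f_A$ is injective, $\cF_A$ has rank $m$ and Chern classes
$c_i=\binom{m+2}{i}$. When $f_A$ has rank two at every point, which requires
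$m\ge n$, one calls $\cF_A$ a \emph{Steiner bundle}. For $m=n$ these are the
Schwarzenberger bundles attached to rational normal curves \cite{DK}.

The group $G=\SL(I)\times\SL(W)$ acts on the projective space $X$ of nonzero
maps $A$ up to scalars. The quotient $\cM_{n,m,2}=X^{ss}/\!/G$ is the
Kronecker moduli space $N(n+1,2,m+2)$. In terms of the space of rows
$T_A=A(W)$, the Hilbert--Mumford criterion takes the following form, due to
Dr\'ezet.

\begin{thm}[{\cite[Proposition 15]{Dr}}]\label{git}
A point $A\in X$ is stable (resp.\ semistable) if and only if $A$ is
injective and, for every nonzero $\omega\in I$,
\[
\dim\bigl(T_A\cap(\omega\otimes V)\bigr)<\frac{m+2}{2}
\qquad(\text{resp. }\le).
\]
\end{thm}

So for odd $m$ every semistable point is stable. For $m>2n$ no $A$ is
injective and the quotient is empty. Let $\cM_{\PP^n}(m,c_1,\dots,c_n)$ be
the Maruyama scheme of semistable sheaves with the rank and Chern classes
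above. Our purpose is to give a new proof of Cascini's theorem
\cite[Theorem 1.2]{Ca}.

\begin{thm}\label{main}
Let $m<2n$ be odd, and assume that $m\ge n$ or $m\ge3$. Then
$A\mapsto\cF_A$ induces an isomorphism from $\cM_{n,m,2}$ onto a connected
component of $\cM_{\PP^n}(m,c_1,\dots,c_n)$, which is smooth and irreducible
of dimension $(m+2)(2n-m)-3$. If $m\ge n$, stable Steiner bundles exist, and
this component contains all of them.
\end{thm}

In the one remaining odd case, $m=1<n$, there are no Steiner bundles and
$\cF_A$ can have torsion (Remark \ref{rankone}).

The theorem answers a case of a question of Dr\'ezet and extends work of
Mir\'o-Roig and Trautmann on $\PP^3$; see \cite[\S1]{Ca} for this history.
Its difficulty is that $\cF_A$ must be shown to be stable for \emph{every}
stable $A$. This does not follow from the stability theorems for Steiner
bundles of rank $n$ \cite{BS} or for general Steiner bundles
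\cite[Theorem 5.1]{CHS}. The analogous problem for $2\times2$ matrices is
treated in \cite[\S4.2]{CM}.

The only earlier proof of Theorem \ref{main} that we know is Cascini's. It
shows that the normalized reflexive exterior powers of $\cF_A$ have no
sections, using bounds on the degeneracy locus of $f_A$, complexes of
Eagon--Northcott type, a reflexivity criterion, and a separate computation
for the most degenerate matrices. We replace all of this by
Lemma \ref{key}, which compares the fibres of a quotient sheaf at two points.

The two lemmas of Section 2, on which it rests, come from classical linear
algebra and are proved in full. The first is the description of two locally
linearly dependent operators (cf.\ \cite{BrS}). The second, in the case we
need, is the fact that two points on a line in a Grassmannian represent
subspaces meeting in codimension one; this is familiar from the
classification of globally generated bundles with $c_1=1$. For the easy
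implication in Theorem \ref{stab} (see also \cite[\S4]{Do}) and for the
passage from stability to moduli we follow the outline of \cite{Ca}. No
result of that paper is assumed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $x\in\PP^n$ let $\eta_x:I\otimes V\to I$ be evaluation at $x$, which is
defined up to a scalar. The transpose of $f_A$ at $x$ is $\eta_x\circ A$.

\begin{lemma}\label{pairs}
Let $N\subseteq I\otimes V$ be a subspace with $\dim N\ge2$. If
$\dim\eta_y(N)\le1$ for general $y\in\PP^n$, then
$N\subseteq\omega\otimes V$ for some $\omega\in I$.
\end{lemma}

\begin{proof}
Choose a basis of $I$, write the elements of $N$ as pairs of linear forms,
and fix a nonzero $(a,b)\in N$. By hypothesis $ab'=a'b$ for all
$(a',b')\in N$. If $a$ and $b$ were linearly independent, unique
factorization would make every $(a',b')$ a scalar multiple of $(a,b)$,
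contrary to $\dim N\ge2$. So after a change of basis of $I$ we have $b=0$ and
$a\ne0$. Then $b'=0$ for all $(a',b')\in N$.
\end{proof}

Let $\cQ$ be a torsion-free quotient of $W^*\otimes\OO$ of rank $q>0$. It is
locally free on an open set $U$ whose complement has codimension at least
two. For $x\in U$ the fibre of $\cQ$ at $x$ is a quotient of $W^*$, so its
dual is a $q$-dimensional subspace $N_x\subseteq W$. If $s\in W^*$ is viewed
as a section of $\cQ$, its value at $x$ is the restriction $s|_{N_x}$.

\begin{lemma}\label{fibres}
For all $x,y\in U$ we have $q-\dim(N_x\cap N_y)\le c_1(\cQ)$.
\end{lemma}

\begin{proof}
The left side equals $j=\dim (N_x+N_y)/N_x$. Hence there are
$s_1,\dots,s_j\in W^*$ that vanish on $N_x$ and are linearly independent on
$N_y$. Complete them to elements $s_1,\dots,s_q\in W^*$ that restrict to a
basis of $N_y^*$. The section $s_1\wedge\dots\wedge s_q$ of
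$\wedge^q\cQ|_U\simeq\OO(c_1(\cQ))|_U$ extends to $\PP^n$, so it is a form
of degree $c_1(\cQ)$. This form is nonzero at $y$ and vanishes to order at
least $j$ at $x$. Its degree is therefore at least $j$.
\end{proof}

Recall that a sheaf is \emph{$\mu$-stable} if it is torsion-free and each
torsion-free quotient of smaller positive rank has strictly larger slope
$\mu=c_1/\mathrm{rank}$. This property is invariant under twisting and implies
Gieseker stability. We use the following general facts about the Maruyama
scheme \cite[Theorem 4.3.4, Corollaries 1.2.8 and 4.5.2]{HL}. It is
projective, and a flat family of semistable sheaves induces a morphism from
its base to this scheme. Two stable sheaves give the same point exactly when
they are isomorphic. If $\cF$ is stable, then $\Hom(\cF,\cF)=\CC$ and the
Zariski tangent space at $[\cF]$ is $\Ext^1(\cF,\cF)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
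\section{Proof of Theorem \ref{main}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first compare the two notions of stability. For odd $m$ the comparison is
\cite[Theorem 3.1]{Ca}; our argument does not use the parity.

\begin{thm}\label{stab}
For $m\ge3$ and $A\in X$, the following conditions are equivalent:
\begin{enumerate}
\item $A$ is stable;
\item $f_A$ is injective and $\cF_A$ is $\mu$-stable.
\end{enumerate}
\end{thm}

We work with $\cE_A=\cF_A(-1)$, which is a quotient of $W^*\otimes\OO$. The
next lemma gives both its torsion-freeness and its stability.

\begin{lemma}\label{key}
Let $m\ge3$ and let $A$ be stable. If $\cQ$ is a torsion-free quotient of
$\cE_A$ of rank $q>0$ with $c_1(\cQ)\le1$, then $c_1(\cQ)=1$ and $2q<m$.
\end{lemma}

\begin{proof}
Identify $W$ with $T_A\subseteq I\otimes V$, and let $U$ and $N_x$ be as in
Section 2. Since $\cQ$ is a quotient of $\cE_A$, we have $\eta_x(N_x)=0$ for
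all $x\in U$. A nonzero pair of linear forms cannot vanish on all of $U$, so
the spaces $N_x$ are not all equal. Lemma \ref{fibres} now gives
$c_1(\cQ)=1$ and
\begin{equation}\label{meet}
\dim(N_x\cap N_y)\ge q-1\qquad\text{for all }x,y\in U.
\end{equation}

If $q=1$, then $2q<m$ because $m\ge3$. Let $q\ge2$. For $x,y\in U$ the map
$\eta_y$ kills $N_x\cap N_y$, so $\dim\eta_y(N_x)\le1$ by \eqref{meet}. By
Lemma \ref{pairs}, each $N_x$ lies in a subspace $\omega_x\otimes V$. Any two
of these subspaces have nonzero intersection, again by \eqref{meet}, so all
the $\omega_x$ are proportional to a single vector $\omega$. Thus
$T_A\cap(\omega\otimes V)$ contains two distinct subspaces of dimension $q$.
Theorem \ref{git} gives $q+1<(m+2)/2$, that is, $2q<m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $A$ be stable. If $f_A$ were not injective, Lemma \ref{pairs} would give
$T_A\subseteq\omega\otimes V$, contradicting Theorem \ref{git}. Hence
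\begin{equation}\label{res}
0\longrightarrow I^*\otimes\OO(-1)\longrightarrow W^*\otimes\OO
\longrightarrow\cE_A\longrightarrow0
\end{equation}
is exact, and $\cE_A$ has rank $m$ and $c_1=2$.

Let $\tau$ be the torsion subsheaf of $\cE_A$. As $\cE_A/\tau$ has rank $m$,
Lemma \ref{key} gives $c_1(\cE_A/\tau)\ge2$. So $c_1(\tau)\le0$, and the
support of $\tau$ has codimension at least two. A local section of
$W^*\otimes\OO$ that maps into $\tau$ comes from $I^*\otimes\OO(-1)$ away
from this support, hence everywhere by Hartogs' theorem. Thus $\tau=0$.

Now let $\cQ$ be a torsion-free quotient of $\cE_A$ of rank $0<q<m$. If
$c_1(\cQ)\ge2$, then $\mu(\cQ)\ge2/q>2/m$. Otherwise Lemma \ref{key} gives
$\mu(\cQ)=1/q>2/m$. So $\cE_A$ is $\mu$-stable.

Conversely, assume (2). Then $A$ is injective, since otherwise $\OO$ would be
a direct summand of $\cE_A$. Suppose that $T'=T_A\cap(\omega\otimes V)$ has
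dimension $t\ge(m+2)/2$. Restricting functionals from $W\simeq T_A$ to $T'$
maps $\cE_A$ onto the cokernel of the nonzero map
$\OO(-1)\to(T')^*\otimes\OO$ defined by $T'\subseteq\omega\otimes V$. The
kernel of this surjection has $c_1=1$ and rank $m+1-t\le m/2$. It is either a
nonzero torsion sheaf or a subsheaf of slope at least $2/m$, and both
contradict (2). So $A$ is stable by Theorem \ref{git}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $m=1$, then $n=1$. The stable maps are then the injections whose image is
the hyperplane of $I\otimes V$ defined by a nondegenerate bilinear form. They
form one orbit, with $\cF_A=\OO(3)$, and both moduli spaces are a reduced
point. From now on $m\ge3$.

\smallskip
\emph{Stable points exist.} Suppose first that $m\ge n$. The $n+2$
Schwarzenberger rows
\[
(x_0,0),\ (x_1,x_0),\ \dots,\ (x_n,x_{n-1}),\ (0,x_n)
\]
span $I$ at every point. Since $n+2\le m+2<2n+2$, there is an injective $A$
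whose image contains them, and $\cF_A$ is a Steiner bundle. For $\omega\ne0$,
the image of $T_A$ in $(I/\CC\omega)\otimes V\simeq V$ has no base point, so
it is all of $V$. Hence $T_A\cap(\omega\otimes V)$ has dimension
$m+1-n<(m+2)/2$, and $A$ is stable. If $m<n$, the same construction in the
variables $x_0,\dots,x_m$ gives a stable $A$, because the condition of
Theorem \ref{git} is unaffected by enlarging $V$.

Thus $X^{ss}=X^s\ne\emptyset$. So $\cM_{n,m,2}$ is an irreducible projective
variety whose points are the stable orbits, and its dimension is
\[
d=\dim X-\dim G=(m+2)(2n-m)-3 .
\]

\smallskip
\emph{The morphism.} The universal matrix on $X^s\times\PP^n$ restricts to an
injective map of sheaves on each $\{A\}\times\PP^n$, so its cokernel is flat
over $X^s$. By Theorem \ref{stab} it is a family of stable sheaves. The
induced morphism is $G$-invariant and descends to
\[
\phi:\cM_{n,m,2}\longrightarrow M:=\cM_{\PP^n}(m,c_1,\dots,c_n).
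\]
By \eqref{res}, $W^*=\HH^0(\cE_A)$, and $I^*\otimes\OO(-1)$ is the kernel of
the evaluation map $\HH^0(\cE_A)\otimes\OO\to\cE_A$. So $\cE_A$ determines
$A$ up to $\GL(I)\times\GL(W)$, which has the same orbits on $X$ as $G$.
Hence $\phi$ is injective, and its image $Y$ is closed and irreducible of
dimension $d$. By Theorem \ref{stab}, $Y$ contains every stable Steiner
bundle, and the Steiner bundle constructed above for $m\ge n$ is stable.

\smallskip
\emph{The tangent space.} Let $A$ be stable and $\cE=\cE_A$. From
\eqref{res} we get $h^0(\cE)=m+2$, $h^0(\cE(1))=(m+2)(n+1)-2$ and
$\HH^1(\cE)=0$. Applying $\Hom(-,\cE)$ to \eqref{res} therefore gives an
exact sequence
\[
0\to\CC\to W\otimes\HH^0(\cE)\to I\otimes\HH^0(\cE(1))
\to\Ext^1(\cE,\cE)\to0 ,
\]
whence
\[
\dim\Ext^1(\cF_A,\cF_A)=1-(m+2)^2+2(m+2)(n+1)-4=d .
\]
So $d\le\dim_pM\le\dim T_pM=d$ at every point $p\in Y$. Consequently $M$ is
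smooth at $p$, and $Y$ is the only irreducible component through $p$. This
shows that $Y$ is a smooth connected component of $M$. Finally,
$\phi:\cM_{n,m,2}\to Y$ is a bijective morphism of complex projective
varieties, so it is finite and birational. As $Y$ is normal, $\phi$ is an
isomorphism.
\end{proof}

\begin{remark}\label{rankone}
The case $m=1<n$ has to be excluded. Let $T_A$ be spanned by $(x_0,0)$,
$(0,x_0)$ and $(x_1,x_2)$. For each $\omega\ne0$ the space
$T_A\cap(\omega\otimes V)$ is the line spanned by $\omega\otimes x_0$, so $A$
is stable. But $f_A$ is injective and drops rank along the hyperplane
$x_0=0$, so $\cF_A$ has torsion and defines no point of the Maruyama scheme.
For $m=1$, the statements of \cite{Ca} should therefore be read under the
assumption $m\ge n$ made in its introduction.
\end{remark}

\begin{thebibliography}{CHS}

\bibitem[BS]{BS} G.~Bohnhorst and H.~Spindler,
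\emph{The stability of certain vector bundles on $\PP^n$},
Complex Algebraic Varieties (Bayreuth, 1990), Lecture Notes in Math.\ 1507,
Springer, 1992, 39--50.

\bibitem[Br\v S]{BrS} M.~Bre\v sar and P.~\v Semrl,
\emph{On locally linearly dependent operators and derivations},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{351} (1999), 1257--1275.

\bibitem[Ca]{Ca} P.~Cascini,
\emph{On the moduli space of the Schwarzenberger bundles},
Pacific J.\ Math.\ \textbf{205} (2002), 311--323.
Theorem numbers refer to arXiv:math/0009146.

\bibitem[CM]{CM} K.~Chung and H.-B.~Moon,
\emph{Mori's program for the moduli space of conics in Grassmannian},
arXiv:1608.00181.

\bibitem[CHS]{CHS} I.~Coskun, J.~Huizenga and G.~Smith,
\emph{Stability and cohomology of kernel bundles on projective space},
arXiv:2204.10247.

\bibitem[Do]{Do} I.~Dolgachev,
\emph{Logarithmic sheaves attached to arrangements of hyperplanes},
arXiv:math/0508044.

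\bibitem[DK]{DK} I.~Dolgachev and M.~Kapranov,
\emph{Arrangements of hyperplanes and vector bundles on $\PP^n$},
Duke Math.\ J.\ \textbf{71} (1993), 633--664.

\bibitem[Dr]{Dr} J.-M.~Dr\'ezet,
\emph{Fibr\'es exceptionnels et vari\'et\'es de modules de faisceaux
semi-stables sur $\PP_2(\CC)$},
J.\ Reine Angew.\ Math.\ \textbf{380} (1987), 14--58.

\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn,
\emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed.,
Cambridge University Press, 2010.

\end{thebibliography}

\end{document}
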